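\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\Imag}{\mathop{\mathrm{Im}}}
\newcommand{\vc}{v_{\rm cr}}

\begin{document}

\title{Chiral prethermalization beyond Lorentz invariance in supersonically split condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-dimensional condensate split by a front moving at a velocity $v_s$ above the sound velocity $c$ relaxes to a state with different temperatures for right- and left-moving phonons. The Lorentz-invariant theory predicts a mean temperature $\gamma_sT_0$, where $T_0$ is the value for sudden splitting and $\gamma_s=(1-c^2/v_s^2)^{-1/2}$. We treat the problem with the full Bogoliubov dispersion and an arbitrary monotonic front. The Doppler ratio of the two temperatures survives exactly, but the Lorentz factor is inverted: the mean temperature is at most $T_0/\gamma_s$. Sharp, shot-noise-limited splitting attains this bound at every supersonic velocity. We obtain the temperature of a sharp front in closed form for any tunnel coupling, and recover the relativistic law as its weak-coupling limit. The predicted divergence at $v_s\to c$ is absent, and the energy density of the entire wake vanishes there. In a finite system, no monotonic protocol heats any wave packet above $2T_0$.
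\end{abstract}
\maketitle

\paragraph*{Introduction}
Coherently split one-dimensional (1D) Bose gases allow the relaxation of an isolated quantum system to be followed in detail. A fast splitting distributes the atoms at random between two wells, and interactions turn the resulting shot noise into phase noise. The relative phase then looks thermal at the temperature $T_0=\mu/2$, where $\mu$ is the chemical potential \cite{Bistritzer,Kitagawa}. This prethermal state has been observed in the statistics of interference fringes \cite{Gring}.

Agarwal \emph{et al.}~\cite{Agarwal14} considered a splitting that travels along the gas at a velocity $v_s>c$. They modeled the relative phase as a relativistic field whose mass is switched off at the front, and solved the model by a Lorentz boost. For a measurement along the line $t=t_0+x/v_r$, with $|v_r|>c$, they found the temperature
\be
T_{\rm rel}=\gamma_s\Big(1-\frac{c^2}{v_sv_r}\Big)T_0,\quad
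\gamma_s=\frac{1}{\sqrt{1-c^2/v_s^2}} .
\label{eq:old}
\ee
The analysis was later extended to finite systems, where the right-movers form an infinitely hot beam as $v_s\to c$ \cite{Agarwal17}. Smooth fronts \cite{Agarwal18} and hyperbolic trajectories \cite{Mitra} were then proposed for the fast preparation of critical ground states, an idea related to inhomogeneous Kibble-Zurek physics \cite{Dziarmaga}. The exact solutions in Refs.~\cite{Agarwal14,Agarwal17,Agarwal18,Mitra} all rely on Lorentz invariance. Departures from it have been studied through estimates, scaling arguments and simulations \cite{Agarwal18,Bernier}.

In a condensate these departures are not small. The relativistic model reproduces the shot noise only if its gap is $2\mu$, and at this energy the dispersion is already far from linear. Moreover, a moving front makes long-wavelength phonons out of modes whose phase velocity is $v_s$. The temperature is therefore sensitive to the dispersion at finite momentum.

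In this Letter we find the prethermal state without assuming Lorentz invariance or a particular shape of the front. We show that the dependence on $v_r$ in Eq.~(\ref{eq:old}) holds for every monotonic front, while the prefactor $\gamma_s$ is replaced by $\kappa/\gamma_s$ with $0<\kappa\le1$. We compute $\kappa$ for sharp fronts, and find $\kappa=1$ for the shot-noise-limited splitting that Ref.~\cite{Agarwal14} set out to describe.

We use the scattering formalism developed for acoustic black holes \cite{Recati,Macher} and their two-component versions \cite{Larre,Butera}. The closest setting is that of Berti \emph{et al.}~\cite{Berti}, who treat a step in the interaction and the Rabi coupling, semi-analytically and numerically, with the gap on the downstream side. In a splitting experiment the gap lies upstream. Our main tool is an identity, Eq.~(\ref{eq:identity}), that holds for all profiles at once.

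\paragraph*{Model}
Consider two weakly interacting 1D condensates, each of density $\rho$, with atomic mass $m$ and contact interaction $g$. We set $\hbar=k_B=1$, so that $\mu=g\rho=mc^2$. The relative phase $\phi$ and its conjugate density $n$ obey the Bogoliubov Hamiltonian \cite{Whitlock,Mora}
\begin{align}
H(t)=\int dx\,\Big[&\frac{\rho}{4m}(\partial_x\phi)^2+gn^2+\frac{W\rho}{2}\phi^2\nonumber\\
&+\frac{(\partial_xn)^2}{4m\rho}+\frac{W}{2\rho}n^2\Big],
\label{eq:H}
\end{align}
where $W$ is the local tunnel splitting. The first line, with a step of height $W=2\mu$, is the model of Ref.~\cite{Agarwal14}. The second line is of the same order in the fluctuations and breaks Lorentz invariance.

We allow any nondecreasing function $W(z)$ of $z=x-v_st$ that vanishes for $z<0$, is positive for $z>0$, and equals $W_\infty$ for $z>\ell$. A \emph{sharp} front has $\ell=0$. By \emph{coherent splitting} we mean a sharp front with $W_\infty\to\infty$. In this limit the gas ahead of the front has exactly the shot noise $\avg{n(x)n(x')}=\frac{\rho}{2}\delta(x-x')$ (see SI~\ref{sec:init}).

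In derivations we use units $m=c=\mu=1$, in which $T_0=1/2$, and write $v=v_s/c$ and $D=v^2-1$. The fields $X=n/\sqrt\rho$ and $Y=\sqrt\rho\,\phi$ satisfy
\be
\partial_tX=\hat hY,\quad \partial_tY=-(\hat h+2)X,\quad \hat h=-\tfrac12\partial_x^2+W.
\label{eq:eom}
\ee
For constant $W$, a quasiparticle with $h=k^2/2+W$ has the energy and structure factor
\be
E=\sqrt{h(h+2)},\qquad S=\sqrt{h/(h+2)}<1 .
\label{eq:ES}
\ee
We write $E_k$ and $S_k$ for their values in the split gas, where $W=0$.

\paragraph*{Dynamics}
No boost makes this quench uniform, but it is stationary in the coordinate $z$. The frequency $\omega$ at fixed $z$ is thus conserved, and the front acts as a scatterer. For $v>1$, some quasiparticles have a negative comoving energy $E_k-vk$, so pairs can be created from the vacuum. This happens for
\be
0<\omega<\omega_m\equiv\max_k\,(vk-E_k),
\ee
and we denote the maximizing momentum by $k_m$.

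We study the stationary state in which all incoming modes are empty. Ahead of the front, this is the assumption that the gas starts in its ground state. There are also incoming modes behind the front, because quasiparticles with $k>k_m$ overtake it. It is consistent to take them empty: the wake is populated only at $|k|<k_m$, so neither these waves nor their reflections from the rear end of the cloud can catch up. In SI~\ref{sec:scatt} we show that the scattering problem has a unique solution and that the front supports no bound or unstable modes.

Let $N_k$ be the occupation behind the front. The temperatures of right- and left-moving phonons are
\be
T_{R}=\lim_{k\to0^+}E_kN_k,\qquad T_{L}=\lim_{k\to0^-}E_kN_k .
\label{eq:TRLdef}
\ee

\paragraph*{Distribution Functions}
Experiments record the distribution function (DF) of the contrast $\alpha=|\int_{0}^{l}dx\,e^{i\phi}/l|^2$. Following Ref.~\cite{Agarwal14}, we evaluate $\phi$ on a release line $t=t_0+x/v_r$ with $|v_r|>c$. The state is Gaussian, so the DF is governed by the variance $G(x)$ of the phase difference between two points of this line a distance $x$ apart. For $t_0\to\infty$ and large $|x|$ we find (see SI~\ref{sec:DF})
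\begin{align}
G(x)&=\frac{2mT}{\rho}|x|+o(|x|),\nonumber\\
T&=\frac{T_R}{2}\Big(1-\frac{c}{v_r}\Big)+\frac{T_L}{2}\Big(1+\frac{c}{v_r}\Big).
\label{eq:Tprobe}
\end{align}
In the weakly interacting limit $\rho/mc\to\infty$ at fixed $lmT/\rho$, every moment of $\alpha$ converges to its value for two independent thermal condensates at the temperature $T$. It remains to find $T_R$ and $T_L$.

\paragraph*{Prethermalization}
Both temperatures are fixed by the solutions of Eq.~(\ref{eq:eom}) at $\omega=0$. Plane waves of this kind satisfy $E=vk$, that is,
\be
h^2-2Dh+2v^2W=0 ,
\label{eq:roots}
\ee
and have the group velocity $(h+1)/v$. Behind the front there is one such wave with $k>0$. It is incoming and has
\be
h_0=2D,\qquad k_0=2\sqrt D,\qquad S_0=1/\gamma_s .
\label{eq:k0}
\ee
Ahead of the front the roots are
\be
h_{1,2}=D\mp\sqrt{D^2-2v^2W_\infty}.
\label{eq:h12}
\ee
They are real only above the Landau velocity of the gapped gas (cf.~Ref.~\cite{Berti}),
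\be
\vc=c\Big(\sqrt{W_\infty/2\mu}+\sqrt{1+W_\infty/2\mu}\Big).
\ee
For $v_s>\vc$, wave 1 is incoming, wave 2 is outgoing, and their structure factors obey $S_1<S_2<S_0$. For $v_s<\vc$ the field decays ahead of the front. We exclude the single threshold value $v_s=\vc$.

The root $h=0$ behind the front contributes the solution $X=A$, $Y=B+2Az/v$. It describes a uniform density imbalance $A$ left in the wake. Let $I_0,I_1,I_2\ge0$ be the quasiparticle fluxes of the three waves relative to the front, with $I_1=I_2=0$ for $v_s<\vc$. The limit $\omega\to0$ of the scattering matrix gives (see SI~\ref{sec:temp})
\be
T_{R,L}=\Big(1\pm\frac1v\Big)\frac{D}{4v}\,\max\frac{A^2}{I_0+I_1}.
\label{eq:var}
\ee
The maximum runs over the nonzero real solutions at $\omega=0$ that do not grow ahead of the front. Hence $T_R/T_L=(v_s+c)/(v_s-c)$ for every profile.

For the same solutions we prove the identity
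\be
DA^2=2v\,(S_0I_0+S_1I_1-S_2I_2)-\int q^2\,d\nu .
\label{eq:identity}
\ee
Here $q=\partial_zX+2vY$, and $d\nu=-d[1/(2W+4)]$ is a positive measure because $W$ is nondecreasing. It follows that $DA^2\le2vS_0(I_0+I_1)$. Combining this with Eqs.~(\ref{eq:Tprobe}), (\ref{eq:k0}) and (\ref{eq:var}) gives our main result,
\be
T(v_s,v_r)=\frac{\kappa}{\gamma_s}\Big(1-\frac{c^2}{v_sv_r}\Big)T_0,\qquad 0<\kappa\le1,
\label{eq:main}
\ee
where $\kappa=\max DA^2/[2vS_0(I_0+I_1)]$ does not depend on $v_r$. For a sharp front,
\be
\kappa=\begin{cases}1,& c<v_s<\vc,\\[2pt]
r+(1-r)\gamma_sS_1,& v_s>\vc,\end{cases}
\qquad r=\frac{h_1^2}{h_2^2}.
\label{eq:sharp}
\ee
The bound in Eq.~(\ref{eq:main}) is therefore optimal at every velocity. It is strict whenever $W$ increases strictly on some interval.

Equation (\ref{eq:sharp}) contains the known results as limits. For $v_s\to\infty$ it gives $T=T_0\sqrt{W_\infty/(W_\infty+2\mu)}$, which tends to the sudden-splitting value $T_0$ at large $W_\infty$. For $W_\infty\to0$ at fixed $v_s$ it gives $\kappa\simeq\gamma_s^2\Delta/2\mu$, where $\Delta=\sqrt{2\mu W_\infty}$ is the gap. This is Eq.~(\ref{eq:old}) with $T_0$ replaced by $\Delta/4$. The relativistic law is thus correct for a small gap, and Eq.~(\ref{eq:old}) extrapolates it to $\Delta=2\mu$.

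For coherent splitting $\vc$ is infinite, so $\kappa=1$ at all supersonic velocities. The equal-time temperature is then $T_0/\gamma_s$: a moving front leaves the gas colder than a sudden splitting does. At $v_s=1.2c$, for example, it is $0.55\,T_0$, whereas Eq.~(\ref{eq:old}) gives $1.81\,T_0$. The right-movers have $T_R=(1+c/v_s)T_0/\gamma_s$. This peaks at $3\sqrt3\,T_0/4$ for $v_s=2c$ and vanishes as $v_s\to c$.

The complete spectrum of coherent splitting can also be found. For $0<\omega<\omega_m$, let $k_R<k_-$ be the solutions of $vk-E_k=\omega$, and let $-k_L<0<k_+$ be those of $E_k-vk=\omega$. The occupations are a cross ratio of the four structure factors (see SI~\ref{sec:spec}),
\be
N_{k_R}=N_{-k_L}=\frac{(S_--S_R)(S_+-S_L)}{(S_R+S_L)(S_++S_-)} .
\label{eq:cross}
\ee
The cooling near $v_s=c$ extends to all wavelengths. For every monotonic front, the excitation energy per unit length of the wake obeys
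\be
\varepsilon=\int\frac{dk}{2\pi}E_kN_k\le\frac{12}{\pi}\,m^2v_s(v_s^2-c^2).
\label{eq:energy}
\ee
The linear vanishing is the best possible, since Eq.~(\ref{eq:cross}) gives $\varepsilon\simeq m^2c\,(v_s^2-c^2)/3\pi$ as $v_s\to c$.

\paragraph*{Accelerating Fronts}
One may ask whether a very hot beam could still arise from acceleration, colliding fronts, or the ends of the cloud. Consider a ring or a box that starts in its ground state. Let $W(x,t)$ be bounded, nonincreasing in time, and zero at the end of the protocol, with any dependence on $x$. Let $b_f=\sum_{k\neq0}f_kb_k$, with $\sum_k|f_k|^2=1$, annihilate a wave packet of quasiparticles of the split gas. We show in SI~\ref{sec:general} that, at all times after the splitting,
\be
\avg{b_f^\dagger b_f}\le\sum_{k\ne0}|f_k|^2\,\frac{2T_0}{E_k}.
\label{eq:general}
\ee
No packet is hotter than $2T_0$, whatever its position and direction. This bound does not use stationarity or scattering states. The relativistic prediction $T_R=T_0\sqrt{(v_s+c)/(v_s-c)}$ exceeds it for all $v_s<5c/3$.

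\paragraph*{Discussion}
The two factors in Eq.~(\ref{eq:main}) have different origins. The Doppler factor is kinematic. The two phonon branches acquire the same leading occupation at a given small $\omega$, where their momenta have magnitudes $\omega/(v_s\mp c)$. The prefactor measures the density noise of the vacuum mode that is resonant with the front. In the relativistic model this mode arrives from ahead, with the structure factor $E/2\mu=\gamma_s$. A Bogoliubov vacuum cannot exceed shot noise, $S<1$. In coherent splitting the resonant mode arrives from behind instead, with $S_0=1/\gamma_s$.

Reference~\cite{Agarwal14} noted that its equal-time result $\gamma_sT_0$ matches Ott's law for the temperature of a moving body \cite{Ott}. Our result $T_0/\gamma_s$ has Planck's form \cite{Planck}. It comes from the structure factor, however, and should not be read as evidence for either transformation law. The two predictions can be told apart by an ordinary equal-time interference measurement, since they change in opposite directions as the front is slowed down.

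Our results hold within the quadratic theory (\ref{eq:H}). As in Ref.~\cite{Agarwal14}, we neglect the quasiparticle interactions that eventually destroy the prethermal state. For smooth fronts, $\kappa$ is characterized by Eq.~(\ref{eq:var}) but is not given in closed form. The proofs also use the upward curvature of the Bogoliubov dispersion, and do not cover lattice models whose dispersion bends downward.

\begin{center}\textbf{SUPPLEMENTAL INFORMATION}\end{center}

\section{Initial Correlations}
\label{sec:init}

The two wells are described by the Hamiltonian density
\be
\sum_{a=1,2}\Big(\frac{|\partial_x\psi_a|^2}{2m}+\frac g2|\psi_a|^4\Big)+\frac W2|\psi_1-\psi_2|^2 .
\ee
The last term is a tunnel coupling together with a potential that keeps the energy of the symmetric orbital fixed. The uniform state $\psi_1=\psi_2$ therefore solves the mean-field equations for any $W(x,t)$. The density and sound velocity stay constant, as assumed in Ref.~\cite{Agarwal14}.

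Symmetric and antisymmetric fluctuations decouple at quadratic order. For the latter we put $\psi_{1,2}=\sqrt{\rho\pm n}\,e^{\pm i\phi/2}$, so that $|\psi_1-\psi_2|^2\simeq\rho\phi^2+n^2/\rho$. This gives Eq.~(\ref{eq:H}), which in our units reads
\be
H=\tfrac12\int dx\,\big[Y\hat hY+X(\hat h+2)X\big],
\ee
with $[X(x),Y(x')]=i\delta(x-x')$. For constant $W$ the ground state has $\avg{|n_k|^2}=\rho S/2$ and $\avg{|\phi_k|^2}=1/(2\rho S)$. As $W\to\infty$, $S\to1$ at all momenta, which is the shot-noise state.

\section{Scattering States of the Front}
\label{sec:scatt}

Write $(X,Y)=u(z)e^{-i\omega t}$ and denote $d/dz$ by a prime. Equation (\ref{eq:eom}) becomes
\begin{align}
X''&=2(W+2)X-2i\omega Y-2vY',\nonumber\\
Y''&=2WY+2i\omega X+2vX'.
\label{eq:ode}
\end{align}
The solutions form a four-dimensional space, and $u,u'$ are continuous even where $W$ jumps. Define
\begin{align}
j&=\Imag(X^*X'+Y^*Y')+2v\Imag(X^*Y),\nonumber\\
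\Pi&=\tfrac12|u'|^2-W|u|^2-2|X|^2-2\omega\Imag(X^*Y).
\end{align}
For real $\omega$, substitution of Eq.~(\ref{eq:ode}) gives
\be
dj=0,\qquad d\Pi=-|u|^2\,dW .
\label{eq:cons}
\ee

Where $W$ is constant, the plane waves are $u=y\,(i\sigma,1)e^{ikz}$, with
\be
\Omega=\omega+vk,\quad \Omega^2=h(h+2),\quad \sigma=h/\Omega .
\label{eq:disp}
\ee
For real $k$ we have $\sigma=S\,{\rm sgn}\,\Omega$, and the group velocity is $v_g=k(h+1)/\Omega=k(1+\sigma^2)/2\sigma$. Using $h+(h+2)\sigma^2=2\sigma\Omega$, we find
\be
j=2\sigma(v_g-v)|y|^2,\qquad \Pi=kj .
\label{eq:flux}
\ee
A real wave is incoming if $v_g>v$ behind the front, or if $v_g<v$ ahead of it. We normalize its amplitude $a$ by $|a|^2=|j|$.

The energy $E=\frac12\sqrt{k^2+2W}\sqrt{k^2+2W+4}$ is strictly convex in $k$. Indeed, it is even, and for $k>0$ it is a product of positive, increasing, convex factors. Apart from finitely many threshold frequencies, each branch $\Omega=\pm E$ thus has either no real root at a given $\omega>0$, or one incoming and one outgoing root. Complex roots come in conjugate pairs, one decaying and one growing away from the front. On each side, exactly two of the four waves are therefore incoming or growing.

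Take a solution with no growing wave. Since $j$ and $\Pi$ are constant on each side, all oscillating and decaying terms in them cancel. They reduce to sums of Eq.~(\ref{eq:flux}) over the real waves. Each wave contributes $\Omega j$ to $\omega j+v\Pi$, and this has the sign of $v_g-v$. Equation (\ref{eq:cons}) then gives
\be
\sum_{\rm in}|\Omega||a|^2-\sum_{\rm out}|\Omega||a|^2=v\int|u|^2dW\ge0 .
\label{eq:balance}
\ee

Suppose that the incoming amplitudes vanish too. Then so do the outgoing ones, and $u=0$ on the support of $dW$, which contains $z=0$. Behind the front the branch $\Omega=E_k$ always has two real roots, so at most one decaying wave remains. The condition $u(0)=0$ removes it, and $u\equiv0$. The four incoming and growing amplitudes therefore determine a solution uniquely and can be prescribed freely. This defines the scattering matrix, $a^{\rm out}=Ma^{\rm in}$.

The same argument excludes bound states at real frequencies. (At $\omega=0$ and $\omega_m$ there is no decaying wave behind the front at all.) Exponentially growing normalizable modes are excluded because the classical energy is positive and $dH/dt=\frac12\int dx\,(X^2+Y^2)\,\partial_tW\le0$.

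Quantization is standard \cite{Recati,Macher}. For $\omega>0$, the amplitude of a wave with $\Omega>0$ annihilates a quasiparticle of momentum $k$. That of a wave with $\Omega<0$ creates one of momentum $-k$. If the incoming modes are empty, the outgoing channel $i$ has the occupation
\be
N_i=\sum_{p:\ \Omega_i\Omega_p<0}|M_{ip}|^2 .
\label{eq:N}
\ee
Since $E\ge E_k$ on both sides, waves with $\Omega<0$ exist only for $\omega<\omega_m$. In this range the outgoing quasiparticles behind the front have momenta $k_R\in(0,k_m)$ and $-k_L$. The incoming ones have $k_-\in(k_m,k_0)$ and $k_+>k_0$. Finally, $vk_L<\omega<vk_m$, so $N_k=0$ for $|k|>k_m$.

\section{Solving for the Temperatures}
\label{sec:temp}

\emph{The identity.} For a real solution of Eq.~(\ref{eq:ode}) at $\omega=0$, let $q=X'+2vY$ and
\be
\Lambda=\frac{q^2}{2W+4}-X^2-v^2(X^2+Y^2)-v(X'Y-XY').
\ee
This plays the role of the auxiliary function in Sonin's theorem for second-order equations \cite{Szego}. Equation (\ref{eq:ode}) gives
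\begin{align}
q'&=(2W+4)X,\nonumber\\
(X'Y-XY')'&=4XY-v(X^2+Y^2)' .
\end{align}
The terms of $d\Lambda$ proportional to $dz$ add up to $2qX-2XX'-4vXY=0$. Hence
\be
d\Lambda=-q^2\,d\nu .
\label{eq:dLambda}
\ee

On each side of the front $\Lambda$ is constant, so cross terms between different waves again cancel. Consider a real wave $X=Sy\cos(kz+\theta)$, $Y=y\sin(kz+\theta)$ with $k>0$. Its $e^{ikz}$ component carries the flux $I=\frac12Sy^2|v_g-v|$. We evaluate $\Lambda$ where the sine vanishes, using $vk=S(h+2)$ and $v_g=(h+1)/v$:
\be
\Lambda=S^2y^2(h+1-v^2)=2vSI\,{\rm sgn}(v_g-v).
\ee
The solution $X=A$, $Y=B+2Az/v$ has $q=2vY$ and $\Lambda=-DA^2$. Decaying waves contribute nothing. Therefore
\begin{align}
\Lambda(z<0)&=2vS_0I_0-DA^2,\nonumber\\
\Lambda(z>\ell)&=2v(S_2I_2-S_1I_1),
\end{align}
and integrating Eq.~(\ref{eq:dLambda}) proves Eq.~(\ref{eq:identity}).

The identity extends uniqueness to $\omega=0$. If $I_0=I_1=0$, it forces $A=0$ and $q(0)=0$. Behind the front we then have $u=(0,B)$ and $q=2vB$, so $u\equiv0$. Complex solutions are covered by taking real and imaginary parts.

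\emph{The low-frequency limit.} As $\omega\to0$, the incoming roots remain simple, and the growing roots stay separated from all others (here we use $v_s\ne\vc$). The linear map from $(u(0),u'(0))$ to the incoming and growing components is therefore continuous at $\omega=0$. We have just shown that it is invertible there. The solution with a unit incoming wave in channel $p$ thus converges to a zero-frequency solution $u_p$, with constants $A_p$ and $B_p$ behind the front.

The two outgoing roots behind the front merge at $k=0$. They have
\be
\sigma_L\simeq\frac{k_L}{2}\simeq\frac{\omega}{2(v+1)},\qquad
\sigma_R\simeq-\frac{k_R}{2}\simeq-\frac{\omega}{2(v-1)} .
\ee
This pair stays separated from the roots near $\pm k_0$, so the projection onto the pair is continuous in $\omega$. Evaluating it at $z=0$ gives
\be
y_L+y_R\to B_p,\qquad i(\sigma_Ly_L+\sigma_Ry_R)\to A_p .
\ee
Since $\sigma_L-\sigma_R\simeq\omega v/D$, both $\omega|y_L|$ and $\omega|y_R|$ tend to $D|A_p|/v$. By Eq.~(\ref{eq:flux}), both waves carry the flux $|j|\simeq\omega|y|^2$. Hence $\omega|M_{Lp}|^2$ and $\omega|M_{Rp}|^2$ both tend to $D^2|A_p|^2/v^2$.

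At $\omega=0$, the solutions $u_p$ with $\Omega_p<0$ are the complex conjugates of those with $\Omega_p>0$. Equation (\ref{eq:N}) therefore gives
\be
\lim_{\omega\to0}\omega N_{k_R}=\lim_{\omega\to0}\omega N_{-k_L}=\frac{D^2}{v^2}\sum_{\Omega_p>0}|A_p|^2 .
\ee
Dividing by $v\mp1$ shows that the limits (\ref{eq:TRLdef}) exist and that
\be
T_{R,L}=\Big(1\pm\frac1v\Big)\frac Dv\sum_{\Omega_p>0}|A_p|^2 .
\ee
Every real solution without growing waves has the form $\sum_{\Omega_p>0}a_pu_p+{\rm c.c.}$, with $I_p=|a_p|^2$. By the Cauchy-Schwarz inequality, $\max A^2/(I_0+I_1)=4\sum_{\Omega_p>0}|A_p|^2$. This proves Eq.~(\ref{eq:var}).

\emph{Strict inequalities.} For $v_s>\vc$ there are no growing waves, so solutions with $A\ne0$ are allowed and $\kappa>0$. For $v_s<\vc$, the solution $u_0$ decays ahead of the front, so $j=0$. If $A_0$ vanished, $u_0$ would be a unit wave plus $(0,B_0)$ behind the front, giving $j=1$. Thus $\kappa>0$ here too.

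If $\kappa=1$, the maximizing solution has $q=0$ on the support of $dW$. If this support contains an interval, then $q'=0$ gives $X=0$ there and $q=0$ gives $Y=0$. The solution would vanish identically, so $\kappa<1$ for such fronts.

\emph{Sharp fronts.} Now $d\nu$ is concentrated at $z=0$. For $v_s<\vc$, the real solutions that decay ahead of the front form a two-dimensional space. One of them is nonzero and satisfies the single linear condition $q(0)=0$. It has $I_0>0$ by uniqueness, and $DA^2=2vS_0I_0$ by Eq.~(\ref{eq:identity}). Hence $\kappa=1$.

For $v_s>\vc$, write the density of wave $p$ as $X=x_p\cos k_pz+\tilde x_p\sin k_pz$. This wave has
\be
Y'(0)=\frac{(h_p+2)x_p}{v},\qquad I_p=\frac{|h_p-D|}{2vS_p}\,(x_p^2+\tilde x_p^2).
\ee
Continuity of $X$ and $Y'$ at $z=0$ requires
\be
A+x_0=x_1+x_2,\qquad h_0x_0=h_1x_1+h_2x_2 .
\ee
Continuity of $X'$ and $Y$ only fixes $\tilde x_2$ and $B$. Put $s=(h_2-h_1)/2$ and use $h_0=h_1+h_2$. Eliminating $x_2$ gives $A=(h_1x_0+2sx_1)/h_2$. The maximum is reached at $\tilde x_0=\tilde x_1=0$, and the Cauchy-Schwarz inequality yields
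\be
\max\frac{A^2}{I_0+I_1}=\frac{2v}{h_2^2}\Big(\frac{h_1^2S_0}{D}+4sS_1\Big).
\ee
Since $4Ds=h_2^2-h_1^2$, this is the second case of Eq.~(\ref{eq:sharp}).

The limits quoted in the main text follow from $h_1h_2=2v^2W_\infty$. It gives $h_1\to W_\infty$ for $v\to\infty$, and $h_1\simeq\gamma_s^2W_\infty$ for $W_\infty\to0$. In both cases $r$ is negligible.

\section{Spectrum and Energy of the Wake}
\label{sec:spec}

\emph{General fronts.} By Eq.~(\ref{eq:balance}), the matrix $|\Omega_i|^{1/2}M_{ip}|\Omega_p|^{-1/2}$ has norm at most one. So does each of its rows, and Eq.~(\ref{eq:N}) gives $|\Omega_i|N_i\le\max_p|\Omega_p|$.

Only $\omega<\omega_m$ contributes, and $E_k\ge|k|$ implies $\omega_m\le(v-1)k_0\le Dk_0/v$. Every real root on either side satisfies $E_k\le|\Omega|\le\omega+v|k|$. Convexity, applied at $k_0$, gives $E_k-v|k|\ge(D/v)(|k|-k_0)$. Together these inequalities show that $|k|\le2k_0$ and $|\Omega|\le3vk_0$. Hence
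\be
E_kN_k\le3vk_0 .
\label{eq:ENbound}
\ee
Integrating over $|k|<k_m<k_0$ gives $\varepsilon\le3vk_0^2/\pi=12vD/\pi$, which is Eq.~(\ref{eq:energy}).

\emph{Coherent splitting.} For a sharp front, Eq.~(\ref{eq:balance}) bounds $W_\infty|u(0)|^2$ by the incoming energy flux. The limit $W_\infty\to\infty$ therefore imposes $u(0)=0$, that is, $\sum_i y_i=\sum_i\sigma_iy_i=0$. The four waves have
\be
(\sigma_+,\sigma_L,\sigma_R,\sigma_-)=(S_+,S_L,-S_R,-S_-).
\ee
At $W=0$, Eq.~(\ref{eq:disp}) gives $k^2=4\sigma^2/(1-\sigma^2)$ and $\Omega=2\sigma/(1-\sigma^2)$. The $\sigma_i$ are thus the four roots of the quartic polynomial
\be
F(\sigma)=(1-\sigma^2)^2\big[(\Omega-\omega)^2-v^2k^2\big].
\ee
Using $k\,dk/d\sigma=4\sigma/(1-\sigma^2)^2$, we find $dF/d\sigma=8v\sigma(v_g-v)$ at each root. By Eq.~(\ref{eq:flux}), the fluxes are therefore
\be
j_i\propto|y_i|^2\prod_{p\ne i}(\sigma_i-\sigma_p),
\ee
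with a common constant. For $y_+=0$ the boundary conditions give $y_L/y_-=-(\sigma_--\sigma_R)/(\sigma_L-\sigma_R)$. Hence
\be
N_{-k_L}=\Big|\frac{j_L}{j_-}\Big|=\frac{|\sigma_--\sigma_R|\,|\sigma_+-\sigma_L|}{|\sigma_L-\sigma_R|\,|\sigma_+-\sigma_-|}.
\ee
The same calculation with $y_-=0$ gives the same value for $N_{k_R}=|j_R/j_+|$. This proves Eq.~(\ref{eq:cross}). As a check, $\omega\to0$ gives $\omega N\to S_0D/2v$, which reproduces $\kappa=1$ independently.

As $v\to1$, all four momenta are small, so $S_k\simeq|k|/2$ and $vk-E_k\simeq k(k_0^2-k^2)/8$ for $k>0$. Then $k_R$, $k_-$ and $-k_+$ are the roots of one cubic, which implies $k_+=k_R+k_-$ and $k_R^2+k_Rk_-+k_-^2=k_0^2$. The left-movers are negligible because $k_L/k_R=O(k_0^2)$. Equation (\ref{eq:cross}) becomes
\be
k_RN_{k_R}\simeq\frac{k_-^2-k_R^2}{k_R+2k_-}=\frac12\frac{d(k_Rk_-)}{dk_R}.
\ee
Integrating up to $k_R=k_-=k_0/\sqrt3$ gives $\varepsilon\simeq k_0^2/12\pi=D/3\pi$.

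\section{Solving for Distribution Functions}
\label{sec:DF}

We smear $\phi$ with a fixed smooth imaging kernel of compact support, whose Fourier transform $w_k$ has $w_0=1$. The limit $t_0\to\infty$ moves the observation points to $z\to-\infty$, where decaying waves drop out.

The covariance of phase differences then consists of diagonal terms and of cross terms between different channels at the same $\omega$. The cross terms are integrable in $\omega$, by the Cauchy-Schwarz inequality and the convergence of the diagonal integral below. They carry the phases $e^{i[k_i(\omega)-k_p(\omega)]z}$. These are nowhere stationary, because the channels have different group velocities. The cross terms therefore vanish by the Riemann-Lebesgue lemma.

Using $2N_k/S_k=4E_kN_k/k^2$, the diagonal terms give
\begin{align}
G(x)=\frac1\rho\int\frac{dk}{2\pi}\,|w_k|^2&\Big(\frac{4E_kN_k}{k^2}+\frac1{S_k}\Big)\nonumber\\
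&\times\Big[1-\cos\Big(kx-\frac{E_kx}{v_r}\Big)\Big].
\end{align}
Since $1/S_k\simeq2/|k|$ at small $k$, the vacuum term is $O(\rho^{-1}\ln|x|)$. In the other term, $E_kN_k$ has compact support and is bounded by Eq.~(\ref{eq:ENbound}). We rescale $k$ by $1/|x|$ and apply dominated convergence, with $\int_0^\infty dk\,(1-\cos ak)/k^2=\pi|a|/2$. The result is
\be
\lim_{|x|\to\infty}\frac{\rho\,G(x)}{|x|}=T_R\Big(1-\frac1{v_r}\Big)+T_L\Big(1+\frac1{v_r}\Big),
\ee
which is Eq.~(\ref{eq:Tprobe}).

The commutator of the phases at two points of the release line is given by the vacuum term, with the square bracket replaced by $i\sin(kx-E_kx/v_r)$. It is therefore also $O(\rho^{-1}\ln|x|)$.

Now put $x_i=\xi_i\rho/T$ and let $\rho\to\infty$. The commutators vanish, and $G(x_i-x_p)\to2|\xi_i-\xi_p|$. For signs $\epsilon_i=\pm1$ with zero sum, the Gaussian state gives
\be
\Big\langle\prod_ie^{i\epsilon_i\phi(x_i)}\Big\rangle\to\exp\Big(\sum_{i<p}\epsilon_i\epsilon_p|\xi_i-\xi_p|\Big)
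\ee
for any operator ordering. The left side is bounded by one, so the limit can be integrated over the $\xi_i$ to give all moments of $\alpha$. A thermal state at the temperature $T$ has the same limit, that of a Brownian phase. The limiting moments determine the DF because $0\le\alpha\le1$.

\section{Bound for Accelerating Fronts}
\label{sec:general}

Take periodic or Neumann boundary conditions, with $\hat h>0$ at $t=0$. For a real classical solution of Eq.~(\ref{eq:eom}), define
\be
Q=\tfrac12\int dx\,\big[X^2+Y\,\hat h(\hat h+2)^{-1}Y\big].
\ee
In $dQ/dt$, the terms containing $\partial_tX$ and $\partial_tY$ cancel. Since $\hat h(\hat h+2)^{-1}=1-2(\hat h+2)^{-1}$, the remainder is
\be
\frac{dQ}{dt}=\int dx\,\big[(\hat h+2)^{-1}Y\big]^2\,\partial_tW\le0 .
\ee
Protocols with jumps, including sharp moving fronts, are limits of their time-smoothed versions, which are also nonincreasing. Thus $Q(t)\le Q(0)$ in all cases. In terms of the instantaneous normal modes, $Q=\sum_\lambda S_\lambda|b_\lambda|^2$. After the splitting, the mode $k=0$ adds a nonnegative term.

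At a time $t$ after the splitting, let $O=b_f+b_f^*$ and $\Phi=\sum_k|f_k|^2/S_k$. The Cauchy-Schwarz inequality gives
\be
O^2\le4\Phi\,Q(t)\le4\Phi\,Q(0).
\ee
The dynamics is linear, so $O=\sum_\lambda g_\lambda b_\lambda(0)+{\rm c.c.}$ for some coefficients $g_\lambda$. The supremum of $O^2/Q(0)$ over initial data is $4\sum_\lambda|g_\lambda|^2/S_\lambda(0)$. Hence $\sum_\lambda|g_\lambda|^2/S_\lambda(0)\le\Phi$.

The Heisenberg operator $O$ has the same coefficients. In the initial ground state, $S_\lambda(0)<1$ therefore gives
\be
\avg{O^2}=\sum_\lambda|g_\lambda|^2\le\Phi .
\ee
Averaging this inequality over $f$ and $if$ removes the anomalous terms and leaves $2\langle b_f^\dagger b_f\rangle+1\le\Phi$. Finally, with $h=k^2/2$ we have $E_k\ge h$, and so
\be
\frac12\Big(\frac1{S_k}-1\Big)=\frac{h+2-E_k}{2E_k}\le\frac1{E_k}.
\ee
Since $2T_0=1$ in our units, this proves Eq.~(\ref{eq:general}).

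\end{document}
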